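\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\W}{\mathring{W}}
\newcommand{\cH}{\mathcal H}
\newcommand{\hr}{\widehat\rho}

\begin{document}
\title{A short proof of Kozlov's formula for the domain dependence of eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-12mm}

\noindent {\bf Abstract.} A short proof is given of Kozlov's asymptotic formula for
the Dirichlet eigenvalues of an elliptic operator in two domains whose Sobolev
spaces have close orthogonal projectors. The abstract version of the formula is
covered as well, for eigenvalues of any multiplicity and with no inclusion between
the spaces. The four-term form that defines the leading term is shown to be, up to a
constant factor, the form of the difference of two Green operators in $L^2$. The
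result then follows from the max-min principle, without any estimate of perturbed
eigenfunctions. The argument gives explicit constants and shows that two terms of
the original remainder can be omitted.

\section{Introduction}

The subject of this paper is the change of Dirichlet eigenvalues under a
perturbation of the domain. For smooth deformations of a smooth boundary, the
leading term of this change is given by the classical formula of Hadamard \cite{H}.
Kozlov \cite{K1} and Kozlov and Nazarov \cite{KN} treated non-smooth domains by
comparing operators that act in different subspaces of a Hilbert space. In \cite{K},
Kozlov obtained a formula of this kind assuming only that the orthogonal projectors
onto the two subspaces are close in a weak norm. It was later used by Kozlov and
Thim \cite{KT2} to justify Hadamard's formula for $C^1$ domains. Our purpose is to
give a simpler proof of the main theorem of \cite{K}. We first state it for a second
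order operator.

Let $D\subset\mathbb R^n$ be a bounded domain, and let $\Omega_1,\Omega_2$ be
subdomains of $D$. We equip $H=\W^{1,2}(D)$ with the inner product
\begin{equation}\label{form}
(u,v)=\sum_{i,j=1}^n\int_D A_{ij}\,\partial_{x_j}u\,\partial_{x_i}\overline v\,dx ,
\end{equation}
where the matrix $(A_{ij}(x))$ is real, symmetric, measurable, bounded and uniformly
positive definite. The norm in $H$ is $\|\cdot\|$, while $\langle\cdot,\cdot\rangle$
and $|\cdot|$ are the inner product and the norm in $L^2(D)$. Extension by zero
makes $H_j=\W^{1,2}(\Omega_j)$ a subspace of $H$. The problems to be compared are
\begin{align}
\varphi\in H_1,&\qquad (\varphi,v)=\lambda\langle\varphi,v\rangle
 \quad\mbox{for all $v\in H_1$},\label{P1}\\
U\in H_2,&\qquad (U,w)=\mu\langle U,w\rangle
 \quad\mbox{for all $w\in H_2$}.\label{P2}
\end{align}
Let $\lambda_1<\lambda_2<\cdots$ be the distinct eigenvalues of (\ref{P1}), with
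eigenspaces $X_i$ of dimensions $J_i$. The index $m$ is fixed throughout. Let $S_j$
be the orthogonal projector of $H$ onto $H_j$, and let $\sigma$ be the least
constant such that
\begin{equation}\label{sigma}
|(S_1-S_2)u|^2\le\sigma\|u\|^2\quad\mbox{for all $u\in H$}.
\end{equation}
We write $S=S_2$ and $T=I-S_2$. For $\varphi\in X_m$, define $\Psi_\varphi\in H_2$ by
\begin{equation}\label{Psi}
(\Psi_\varphi,w)=(\varphi,w)-\lambda_m\langle\varphi,w\rangle
\quad\mbox{for all $w\in H_2$}.
\end{equation}
The leading term comes from the finite dimensional problem of finding $\tau$ and
$\varphi\in X_m\setminus\{0\}$ such that, for all $\psi\in X_m$,
\begin{equation}\label{tau}
\frac1{\lambda_m}\Big((\Psi_\varphi,\Psi_\psi)-(T\varphi,T\psi)
-(\Psi_\varphi,\psi)-(\varphi,\Psi_\psi)\Big)=\tau\,(S\varphi,S\psi).
\end{equation}
The remainder will be measured by
\begin{equation}\label{rho}
\hr=\max_{\varphi\in X_m,\ \|\varphi\|=1}\big(|T\varphi|^2+|\Psi_\varphi|^2\big).
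\end{equation}

\begin{theorem}\label{T1}
For sufficiently small $\sigma$, problem {\rm(\ref{P2})} has exactly $J_m$
eigenvalues $\mu_1\le\cdots\le\mu_{J_m}$ near $\lambda_m$, and
\begin{equation}\label{main}
\mu_k^{-1}=\lambda_m^{-1}+\tau_k+O(\hr\,),\qquad k=1,\ldots,J_m,
\end{equation}
where $\tau_1\ge\cdots\ge\tau_{J_m}$ are the eigenvalues of {\rm(\ref{tau})}.
Multiplicities are counted in both lists.
\end{theorem}

In \cite[Theorems 1 and 2]{K} the remainder is $O(\rho+|\tau_k|\sigma)$, where
$$
\rho=\max_{\varphi\in X_m,\ \|\varphi\|=1}
\big(|T\varphi|^2+|\Psi_\varphi|^2+\sigma\|\Psi_\varphi\|^2\big)\ge\hr .
$$
Thus (\ref{main}) contains Kozlov's formula, and the terms
$\sigma\|\Psi_\varphi\|^2$ and $|\tau_k|\sigma$ are not needed.

The proof in \cite[Sections 3 and 4]{K} works in the inner product of $H$. It
inverts the perturbed equation on the complement of $SX_m$, estimates the perturbed
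eigenvectors, and expands a reduced equation that depends nonlinearly on $\mu$. A
determinant argument then pairs the $\mu_k$ with the $\tau_k$. All these steps are
avoided here by working in $L^2(D)$. The Green operators $G_1,G_2$ of the two
problems are self-adjoint in this one space, and the left-hand side of (\ref{tau})
is exactly
$$
\lambda_m\langle(G_2-G_1)\varphi,\psi\rangle .
$$
Cauchy's inequality places $G_2$ between two operators whose eigenvalues can be read
off (Lemma \ref{L1}). Three identities (Lemma \ref{L2}) turn the resulting bounds
into (\ref{main}).

Several ingredients have earlier sources. Lemma \ref{L1} is a quadratic residual
bound of a well-known kind; see Osborn \cite{O} for compact operators, and Mathias
\cite{M} and Li and Li \cite{LL} for Hermitian matrices. We prove it in full by the
standard device of absorbing off-diagonal blocks into diagonal ones, and claim no
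novelty for it. Differences of resolvents are a customary measure of domain
perturbations, used for example in \cite{KT1} for the Neumann problem. The function
$\lambda_mG_2\varphi$ appears in \cite[Section 3]{KT2} as a tool for estimating
$\Psi_\varphi$. For domains with a small hole, Abatangelo, L\'ena and Musolino
\cite[Section 2]{ALM}, following Colin de Verdi\`ere \cite{C}, reach a finite
dimensional problem by projecting corrected eigenfunctions onto the perturbed
eigenspace. The error in their reduced form is likewise quadratic in the $L^2$ norm
of the corrector. Bisterzo, Ognibene, Roychowdhury and Siclari \cite{BORS} obtain
expansions for general families of forms; in the present setting their corrector is
$T\varphi+\Psi_\varphi$. What we add is the observation that, by Lemma \ref{L2},
Kozlov's theorem reduces to first order perturbation theory for bounded operators in
a fixed space.

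The abstract theorem, with explicit constants, is stated in Sect.~\ref{S2} and
proved in Sections \ref{S3} and \ref{S4}. Beyond elementary Hilbert space theory,
only the spectral theorem for compact self-adjoint operators is used. Theorem
\ref{T1} is deduced in Sect.~\ref{S5}.

\section{Perturbation of eigenvalues in an abstract setting}\label{S2}

\subsection{Setting of the problem}

From now on $H$ and $\cH$ are arbitrary Hilbert spaces, both real or both complex,
with inner products $(\cdot,\cdot)$, $\langle\cdot,\cdot\rangle$ and norms
$\|\cdot\|$, $|\cdot|$. We assume that $H\subset\cH$ with compact embedding, and fix
$c_0$ such that
$$
|u|\le c_0\|u\|\quad\mbox{for all $u\in H$}.
$$
Let $H_1,H_2$ be closed infinite dimensional subspaces of $H$. Relations
(\ref{P1})--(\ref{rho}) make sense in this generality, and we keep all the notation
that goes with them. In addition, put
$$
N=J_1+\cdots+J_{m-1},\qquad g=\min_{i\ne m}|\lambda_i^{-1}-\lambda_m^{-1}| ,
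$$
with $N=0$ if $m=1$. Taking $i=m+1$ shows that $\lambda_mg<1$. The smallness
condition on $\sigma$ is
\begin{equation}\label{small}
c_0\sigma^{1/2}\le g/4 .
\end{equation}

\subsection{Main results}

Arrange the eigenvalues of (\ref{P2}) in nondecreasing order, with multiplicities,
and let $\mu_1,\ldots,\mu_{J_m}$ be those in positions $N+1,\ldots,N+J_m$. The
following proposition, which corresponds to \cite[Proposition 3(i)]{K}, shows that
under (\ref{small}) these are precisely the eigenvalues near $\lambda_m$.

\begin{prop}\label{Pr}
We have $|\mu_k^{-1}-\lambda_m^{-1}|\le c_0\sigma^{1/2}$ for $k=1,\ldots,J_m$. The
eigenvalues $\mu$ in earlier positions, if any, satisfy
$\mu^{-1}\ge\lambda_{m-1}^{-1}-c_0\sigma^{1/2}$, and those in later positions
satisfy $\mu^{-1}\le\lambda_{m+1}^{-1}+c_0\sigma^{1/2}$.
\end{prop}

\begin{theorem}\label{T2}
Let {\rm(\ref{small})} hold. Then the form $(S\varphi,S\psi)$ is positive definite
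on $X_m$, and the eigenvalues $\tau_1\ge\cdots\ge\tau_{J_m}$ of {\rm(\ref{tau})},
counted with multiplicities, satisfy
$$
\big|\mu_k^{-1}-\lambda_m^{-1}-\tau_k\big|\le\frac{16}{\lambda_mg}\,\hr,
\qquad k=1,\ldots,J_m .
$$
In particular, $\mu_k^{-1}=\lambda_m^{-1}+\tau_k+O(\rho+|\tau_k|\sigma)$.
\end{theorem}

\section{Proof of Proposition \protect\ref{Pr}}\label{S3}

\subsection{Green operators}

Define $G:\cH\to H$ by $(Gf,v)=\langle f,v\rangle$ for all $v\in H$, so that
$\|Gf\|\le c_0|f|$. Put $G_j=S_jG$. Then $G_jf$ is the unique element of $H_j$ such
that $(G_jf,v)=\langle f,v\rangle$ for all $v\in H_j$. In particular,
\begin{equation}\label{sym}
\langle f,G_jh\rangle=(G_jf,G_jh)=\langle G_jf,h\rangle\quad\mbox{for $f,h\in\cH$}.
\end{equation}
Thus $G_1$ and $G_2$ are compact, self-adjoint, nonnegative operators in $\cH$.
Their nonzero eigenvalues are the reciprocals of the eigenvalues of (\ref{P1}) and
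(\ref{P2}) respectively, with the same eigenspaces. By (\ref{sigma}), the difference
$E=G_2-G_1=(S_2-S_1)G$ satisfies
\begin{equation}\label{E}
|Ef|\le c_0\sigma^{1/2}|f|\quad\mbox{for $f\in\cH$}.
\end{equation}

\subsection{Location of the eigenvalues}

For a bounded self-adjoint operator $A$ in $\cH$, put
$$
\kappa_i(A)=\sup_{\dim L=i}\ \min_{u\in L,\ |u|=1}\langle Au,u\rangle ,
$$
where $L$ runs over subspaces of $\cH$. Clearly, $A\le B$ implies
$\kappa_i(A)\le\kappa_i(B)$. We recall the max-min principle: if $A$ has orthonormal
eigenvectors $e_1,\ldots,e_i$ with eigenvalues $a_1\ge\cdots\ge a_i$, and $A\le a_iI$
on their orthogonal complement, then $\kappa_i(A)=a_i$. Indeed, their span gives the
value $a_i$, and every $L$ contains a unit vector orthogonal to
$e_1,\ldots,e_{i-1}$.

Hence $\kappa_i(G_j)$ is the $i$th largest eigenvalue of $G_j$. In particular,
$\kappa_{N+k}(G_1)=\lambda_m^{-1}$ and $\kappa_{N+k}(G_2)=\mu_k^{-1}$ for
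$k=1,\ldots,J_m$. By (\ref{E}),
$|\kappa_i(G_2)-\kappa_i(G_1)|\le c_0\sigma^{1/2}$ for every $i$, and Proposition
\ref{Pr} follows.\qed

\section{Proof of Theorem \protect\ref{T2}}\label{S4}

We write $\lambda=\lambda_m$ and $\delta=g/4$. By (\ref{small}) and (\ref{E}), the
norm of $E$ in $\cH$ is at most $\delta$.

\subsection{Reduction to the eigenspace}

Let $P$ be the orthogonal projector of $\cH$ onto $X_m$, and let $Q=I-P$. Denote by
$t_1\ge\cdots\ge t_{J_m}$ the eigenvalues of $PEP$ on $X_m$, and put
$$
\varepsilon=\max_{\varphi\in X_m,\ |\varphi|=1}|E\varphi|,
\qquad\mbox{so that}\quad |t_k|\le\varepsilon\le\delta .
$$

\begin{lem}\label{L1}
We have $|\mu_k^{-1}-\lambda^{-1}-t_k|\le\varepsilon^2/\delta$ for $k=1,\ldots,J_m$.
\end{lem}

\begin{proof}
For every $u\in\cH$,
$$
|\langle Eu,u\rangle-\langle EPu,Pu\rangle|
\le2\varepsilon|Pu|\,|Qu|+\delta|Qu|^2
\le\frac{\varepsilon^2}{\delta}|Pu|^2+2\delta|Qu|^2 .
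$$
This means that $G_-\le G_2\le G_+$, where
$$
G_\pm=G_1+PEP\pm\Big(\frac{\varepsilon^2}{\delta}P+2\delta Q\Big).
$$
Both $G_+$ and $G_-$ leave $X_m$ invariant. Their eigenvalues there are
$\lambda^{-1}+t_k\pm\varepsilon^2/\delta$, and these lie in
$[\lambda^{-1}-2\delta,\lambda^{-1}+2\delta]$. On $Q\cH$ we have
$G_\pm=G_1\pm2\delta I$. Since $g=4\delta$, this operator is at least
$\lambda^{-1}+2\delta$ on the $N$-dimensional invariant subspace
$X_1+\cdots+X_{m-1}$, and at most $\lambda^{-1}-2\delta$ on the orthogonal complement
of $X_1+\cdots+X_m$ in $\cH$. Therefore
$\kappa_{N+k}(G_\pm)=\lambda^{-1}+t_k\pm\varepsilon^2/\delta$, and
$\mu_k^{-1}=\kappa_{N+k}(G_2)$ lies between these two numbers.
\end{proof}

\subsection{Representation of $\langle E\varphi,\psi\rangle$ and $\|T\varphi\|^2$}

\begin{lem}\label{L2}
For $\varphi,\psi\in X_m$,
\begin{gather}
\lambda E\varphi=-(T\varphi+\Psi_\varphi),\label{I1}\\
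\lambda^2\langle E\varphi,\psi\rangle=(\Psi_\varphi,\Psi_\psi)-(T\varphi,T\psi)
-(\Psi_\varphi,\psi)-(\varphi,\Psi_\psi),\label{I2}\\
\|T\varphi\|^2+\|\Psi_\varphi\|^2
=\lambda\,{\rm Re}\,\langle\varphi,T\varphi-\Psi_\varphi\rangle .\label{I3}
\end{gather}
\end{lem}

\begin{proof}
Equation (\ref{Psi}) can be written as
\begin{equation}\label{R}
(S\varphi-\Psi_\varphi,w)=\lambda\langle\varphi,w\rangle
\quad\mbox{for all $w\in H_2$},
\end{equation}
that is, $\lambda G_2\varphi=S\varphi-\Psi_\varphi$. Subtracting
$\lambda G_1\varphi=\varphi$ gives (\ref{I1}). Next, by (\ref{sym}),
$$
\lambda^2\langle E\varphi,\psi\rangle
=(S\varphi-\Psi_\varphi,S\psi-\Psi_\psi)-(\varphi,\psi).
$$
This is (\ref{I2}), because $(S\varphi,S\psi)-(\varphi,\psi)=-(T\varphi,T\psi)$ and
$\Psi_\varphi,\Psi_\psi\in H_2$. Finally, put
$w=S\varphi+\Psi_\varphi=\varphi-(T\varphi-\Psi_\varphi)$ in (\ref{R}) and take real
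parts:
$$
\|S\varphi\|^2-\|\Psi_\varphi\|^2
=\lambda|\varphi|^2-\lambda\,{\rm Re}\,\langle\varphi,T\varphi-\Psi_\varphi\rangle .
$$
Since $\lambda|\varphi|^2=\|\varphi\|^2=\|S\varphi\|^2+\|T\varphi\|^2$, we obtain
(\ref{I3}).
\end{proof}

\subsection{End of the proof}

Let $\varphi\in X_m$ and $\|\varphi\|=1$. Then $|\varphi|=\lambda^{-1/2}\le c_0$ and
$|T\varphi|=|(S_1-S_2)\varphi|\le\sigma^{1/2}$. By (\ref{I1}),
$T\varphi-\Psi_\varphi=2T\varphi+\lambda E\varphi$, so (\ref{I3}) gives
$$
\|T\varphi\|^2\le2\lambda c_0\sigma^{1/2}+\lambda\delta\le3\lambda\delta<3/4 .
$$
Hence $\|S\varphi\|^2>1/4$, which proves the positive definiteness. Moreover,
$|T\varphi\pm\Psi_\varphi|^2\le2\hr$ for every such $\varphi$. Therefore (\ref{I1})
and (\ref{I3}) yield
\begin{equation}\label{bounds}
\varepsilon\le(2\hr/\lambda)^{1/2},\qquad\|T\varphi\|^2\le(2\lambda\hr\,)^{1/2}.
\end{equation}

The numbers $t_k$ are the max-min values on $X_m$ of the quotient
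$\langle E\varphi,\varphi\rangle/|\varphi|^2$. By (\ref{I2}), the numbers $\tau_k$
are those of $\lambda\langle E\varphi,\varphi\rangle/\|S\varphi\|^2$. Both quotients
are invariant under scaling, and for $\|\varphi\|=1$ the modulus of their difference
is
$$
\frac{|\langle E\varphi,\varphi\rangle|}{|\varphi|^2}\cdot
\frac{\|T\varphi\|^2}{\|S\varphi\|^2}\le4\varepsilon\|T\varphi\|^2\le8\hr .
$$
Consequently $|t_k-\tau_k|\le8\hr$. Using Lemma \ref{L1}, (\ref{bounds}) and
$\lambda g<1$, we conclude that
$$
|\mu_k^{-1}-\lambda^{-1}-\tau_k|\le\frac{\varepsilon^2}{\delta}+8\hr
\le\frac{8\hr}{\lambda g}+8\hr\le\frac{16\hr}{\lambda g}.
$$
Theorem \ref{T2} is proved.\qed

\section{Application to the Dirichlet problem}\label{S5}

Take $H=\W^{1,2}(D)$ with the inner product (\ref{form}), $\cH=L^2(D)$ and
$H_j=\W^{1,2}(\Omega_j)$. Since $D$ is bounded, ellipticity and Friedrichs'
inequality show that $\|\cdot\|$ is equivalent to the usual Sobolev norm. They also
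provide $c_0$, depending only on $D$ and the ellipticity constant. The subspaces
$H_j$ are closed and infinite dimensional, and the embedding $H\subset\cH$ is compact
by Rellich's theorem. None of this requires regularity of the boundaries.
Proposition \ref{Pr} and Theorem \ref{T2} now give Theorem \ref{T1} for
$\sigma\le(g/(4c_0))^2$, with the constant $16/(\lambda_mg)$ in the remainder.\qed

\end{document}
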